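\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[skip=10pt plus1pt, indent=20pt]{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\eps}{\varepsilon}

\title{The largest algebraic line-evasive sets, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove sharp upper bounds for line-evasive sets of bounded complexity over finite fields of large characteristic. These are the sets described by boundedly many polynomial conditions of bounded degree, with auxiliary variables allowed.

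For $n\le t^2+t$, we show that the largest such set in $\F_q^n$ with at most $t$ points on a line has order
\[
q^{\,n-\lceil 2n/(t^2+t)\rceil}.
\]
Thus the norm form construction of F\"uhrer and Taranchuk is optimal in this range, and size $\Omega(q^{n-1})$ is attainable exactly when $n\le\binom{t+1}{2}$.

For caps we go one step further. The largest cap of bounded complexity in $\PG(n,q)$ has order $q^{\lfloor 2n/3\rfloor}$ for all $n\le 9$. In particular, the answer in $\PG(4,q)$ is $q^2$.

Finally, we prove an analogue of Higman's inequality for $\{C_4,C_6\}$-free bipartite graphs of bounded complexity. No symmetry or linear structure is assumed.
\end{abstract}

\section{Introduction}

Throughout, $q$ is a prime power, and $\AG(n,q)=\F_q^n$ and $\PG(n,q)$ are the affine and projective spaces of dimension $n$ over $\F_q$. A set with at most $t$ points on each line is called \emph{$t$-line evasive} in $\AG(n,q)$, and a \emph{$(t,1)$-set} in $\PG(n,q)$. When $t=2$ it is a \emph{cap}. We fix $n$ and $t\ge2$ and let $q$ grow.

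Such a set has $O(q^{n-1})$ points, as one sees from the lines through one of them. Improving on Lin and Wolf \cite{LW}, F\"uhrer and Taranchuk \cite{FT} used sums of norm forms to construct $t$-line evasive sets of size at least
\begin{equation}\label{eq:FT}
q^{\,n-\lceil n/\binom{t+1}{2}\rceil}.
\end{equation}
They observed that, by the Chevalley--Warning theorem, a polynomial of degree $t$ cannot give a $t$-line evasive hypersurface in more than $\binom{t+1}{2}$ variables. They asked whether other polynomials give larger sets.

That observation leaves a good deal of room. One may start from a variety of higher degree and keep only the points where some function is a nonsquare, or where some polynomial has a root. Conditions of this kind can destroy almost all collinear tuples, as an example in Section~6 shows. The following definition allows all of them.

\begin{defn}
A set $K\subseteq\F_q^n$ has \emph{complexity at most $M$} if there are polynomials $h_1,\dots,h_M$ over $\F_q$, of degree at most $M$, such that
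\[
K=\{y\in\F_q^n:\ h_1(y,z)=\dots=h_M(y,z)=0\text{ for some }z\in\F_q^M\}.
\]
A subset of $\PG(n,q)$ has complexity at most $M$ if this holds in each standard affine chart.
\end{defn}

The coefficients may depend on $q$ in any way, and $M$ may be much larger than $n$ and $t$. Every set defined by a first-order formula of bounded length has bounded complexity \cite{CDM,Tao}. The class contains the sets of \cite{FT,LW} and the outputs of random algebraic constructions of bounded degree. It does not contain Behrend-type sets, or sets defined using a field automorphism of large degree.

Our main theorem shows that in this whole class the threshold is still $\binom{t+1}{2}$.

\begin{thm}\label{mainthm}
Let $t\ge2$, $n>\binom{t+1}{2}$ and $r,M\ge1$. There is a constant $C$ such that the following holds whenever $\F_q$ has characteristic at least $C$. If $K\subseteq\PG(n,q)$ is an $(r,1)$-set of complexity at most $M$ and $|K|\ge Cq^{n-2}$, then at least $q^{2n-2}/C$ lines contain more than $t$ points of $K$.

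In particular, a $(t,1)$-set of complexity at most $M$ has fewer than $Cq^{n-2}$ points.
\end{thm}

Note that $q^{2n-2}$ is the order of the total number of lines. Combining the theorem with \eqref{eq:FT} gives the following.

\begin{cor}\label{cor:main}
Let $n\le t^2+t$, and fix a sufficiently large $M$. In large characteristic, the largest $t$-line evasive set of complexity at most $M$ in $\AG(n,q)$ has size
\[
\Theta\left(q^{\,n-\lceil n/\binom{t+1}{2}\rceil}\right).
\]
\end{cor}

Sudakov and Tomon \cite{ST} raised the question of the smallest intersection number of a subspace evasive set of the largest possible order. Lim, Nie and Zeng \cite{LNZ} studied it using varieties which are evasive over the algebraic closure, and proved degree bounds for complete intersections of that kind. For lines and sets of bounded complexity in large characteristic, Theorem~\ref{mainthm} and \eqref{eq:FT} give the exact answer in every dimension $n\ge2$, namely $\lceil(\sqrt{8n+1}-1)/2\rceil$.

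We stress that all our upper bounds require bounded complexity and large characteristic. We do not settle the corresponding problems for arbitrary sets.

\subsection{Caps}

Products of conics and elliptic quadrics give caps of size $\Omega(q^{\lfloor 2n/3\rfloor})$ in $\PG(n,q)$; see the survey \cite{BE}. This meets the upper bound $O(q^{n-1})$ only for $n\le3$. Already in $\PG(4,q)$, it is a long-standing problem to decide where between $q^2$ and $q^3$ the truth lies. Corollary~\ref{cor:main} treats caps of bounded complexity for $n\le6$, and a further argument reaches the next three dimensions.

\begin{thm}\label{thm:caps}
Let $n\ge7$ and $M\ge1$. In sufficiently large characteristic, every cap of complexity at most $M$ in $\PG(n,q)$ has $O_{n,M}(q^{n-3})$ points.
\end{thm}

\begin{cor}\label{cor:caps}
Let $n\le9$, and fix a sufficiently large $M$. In large characteristic, the largest cap of complexity at most $M$ in $\PG(n,q)$ has size $\Theta(q^{\lfloor 2n/3\rfloor})$.
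\end{cor}

Ihringer and Verstra\"ete \cite[Problem 6.2]{IV}, following a suggestion of Mubayi, proposed an indirect route to larger caps. An $(r,1)$-set in $\PG(4,q)$ with $r$ fixed, $\Omega(q^3)$ points and $O(q^5)$ collinear triples would contain a cap of size $\Omega(q^2\sqrt{\log q})$. By Theorem~\ref{mainthm}, in large characteristic such a set cannot have bounded complexity, since it would then have $\Omega(q^6)$ collinear triples.

\subsection{Tur\'an numbers}

Let $ex(n,m,\mathcal F)$ be the maximum number of edges in an $\mathcal F$-free bipartite graph with parts of sizes $n$ and $m$. A problem of Erd\H{o}s asks for the order of $ex(n,n^{2/3},\{C_4,C_6\})$. It is $O(n^{10/9})$ by de Caen and Sz\'ekely \cite{DS}, and $\Omega(n^{16/15})$ by Lazebnik, Ustimenko and Woldar \cite{LUW}.

In \cite{FT}, the exponent $10/9$ is attained once $C_6$ is replaced by $\theta_{3,3}$, the union of three internally disjoint paths of length three with the same ends. The graph used there has $q^6$ vertices on one side, and $q^9$ vertices of degree $q$ on the other. We show that in large characteristic no algebraic graph with these parameters avoids both $C_4$ and $C_6$. Say that a bipartite graph has complexity at most $M$ if its parts lie in $\F_q^M$ and its edge set has complexity at most $M$.

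\begin{thm}\label{thm:graphs}
Let $j\ge4$ and $M\ge1$, and let the characteristic of $\F_q$ be sufficiently large. Let $G$ be a $\{C_4,C_6\}$-free bipartite graph of complexity at most $M$ with parts $\mathcal P$ and $\mathcal L$. If $|\mathcal P|\le Mq^{j+1}$ and each vertex of $\mathcal L$ has degree at least $q/M$, then
\[
|\mathcal L|=O_{j,M}(q^{2j-2}).
\]
\end{thm}

The de Caen--Sz\'ekely bound gives $O(q^{2j-1})$. Generalized quadrangles of order $(q,q^{j-1})$ attain this for $j=2,3$, and Higman's inequality \cite{PT} excludes them for $j\ge4$. Theorem~\ref{thm:graphs} says that algebraic graphs lose a full factor of $q$ at the same point. It is sharp for $4\le j\le6$, since the linear representation of a cap $S\subseteq\PG(j,q)$ is $\{C_4,C_6\}$-free and has $q^{j+1}$ points and $q^j|S|$ lines of size $q$; see \cite{FT}.

For linear representations we obtain the exact exponent. Suppose that $S$ has bounded complexity, the characteristic is large, and the representation has $n$ lines and $O(n^{2/3})$ points. Then $|S|=\Omega(q^{(j+3)/2})$, so $j\ge9$ by Corollary~\ref{cor:caps}. Hence $n=\Omega(q^{15})$, and there are $qn=O(n^{16/15})$ edges, matching \cite{LUW}.

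Obstructions in a similar spirit, for $K_{s,t}$-free graphs defined over the reals, were found by Blagojevi\'c, Bukh and Karasev \cite{BBK}.

\subsection{Outline of paper}

Section 2 transfers the problems to a field of characteristic zero, where it is enough to find the forbidden configurations in power series. Theorem~\ref{mainthm} is proved in Section 3, Theorem~\ref{thm:caps} in Section 4, and Theorem~\ref{thm:graphs} in Section 5. Section 6 contains an example and some open questions.

\section{Passing to characteristic zero}

We argue by contradiction and use ultraproducts, as in Tao \cite{Tao}. Take fields $\F_{q_i}$ whose characteristics tend to infinity, and let $k$ be their ultraproduct along a nonprincipal ultrafilter. Then $k$ has characteristic zero. Sets $K_i\subseteq\F_{q_i}^n$ of bounded complexity have a \emph{limit} $K\subseteq k^n$, which is the image of $V(k)$ under a coordinate projection, for an affine $k$-variety $V$. By \L{}o\'s's theorem, first-order properties shared by all the $K_i$, such as being $r$-line evasive, pass to $K$.

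The dimension of a subset of $k^n$ means that of its Zariski closure. We use three standard facts.

\begin{enumerate}
\item[(F1)] A geometrically irreducible $k$-variety has a Zariski dense set of $k$-points. This follows from the Lang--Weil estimate \cite{LangWeil}.
\item[(F2)] If the limit $K$ is nonempty and has dimension $d$, then $|K_i|/q_i^d$ tends to a positive real number along the ultrafilter \cite{CDM,Tao}.
\item[(F3)] Forms over $k$ of positive degrees, whose sum is less than the number of variables, have a common nonzero zero. This is the Chevalley--Warning theorem, transferred to $k$.
\end{enumerate}

Recall also that the component of a $k$-variety through a smooth $k$-point is geometrically irreducible. Our varieties may be defined by inequations as well as equations.

\begin{lem}\label{lem:series}
A $k$-variety with a point over the Laurent series field $k((\eps))$ has a point over $k$.
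\end{lem}

\begin{proof}
The field $k$ is algebraically closed in $k((\eps))$ and has characteristic zero. So the smallest closed $k$-subvariety containing the point is geometrically irreducible, and (F1) applies.
\end{proof}

A \emph{patch} in $\A^n$ is a smooth, geometrically irreducible $k$-variety $X$, together with a $k$-morphism $f:X\to\A^n$ whose differential is everywhere injective. Thus $f$ has finite fibres. To \emph{shrink} $X$ is to replace it by a dense open subset defined over $k$.

\begin{lem}\label{lem:patch}
Let $K=f(V(k))$, where $f$ is a coordinate projection. If $\dim K\ge d\ge1$, then some locally closed $X\subseteq V$ is, with $f$, a patch of dimension $d$.
\end{lem}

\begin{proof}
Some component $V'$ of the closure of $V(k)$ has image of dimension at least $d$. Its $k$-points are dense, so we may choose a smooth $k$-point $x$ of $V'$ where $df$ has rank at least $d$. Choose an affine $k$-subspace through $x$ which is transverse to $V'$ and meets $T_xV'$ in a $d$-space on which $df$ is injective. The intersection with $V'$ is smooth at $x$. Take a suitable neighbourhood of $x$ in it.
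\end{proof}

We use Hensel's lemma in the following form. If a morphism is smooth at a $k$-point $x$, then every $k[[\eps]]$-point of the target centred at the image of $x$ lifts to one centred at $x$.

\section{Proof of Main Theorem}

The idea is to apply the Chevalley--Warning theorem to the first $t$ Taylor coefficients of a hypersurface, whatever its degree. This gives a rational line with contact of order $t+1$. If the contact equations are independent, the line can be moved so that the contact splits into $t+1$ rational points. If they are dependent, the line lies in the hypersurface. This second step is a variant of a theorem of Landsberg \cite{Landsberg}, who proved containment when the osculating lines at a general point form a family of larger than expected dimension.

\begin{prop}\label{prop:hyp}
Let $(X,f)$ be a patch of dimension $n-1$ in $\A^n$, where $n>\binom{t+1}{2}$. Then at least one of the following holds.
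\begin{enumerate}
\item[(a)] The set of $(t+1)$-tuples of distinct collinear points of $f(X(k))$ has dimension at least $2n-2$.
\item[(b)] For every $r$, some line contains more than $r$ points of $f(X(k))$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be an irreducible polynomial over $k$ vanishing on $f(X)$. Shrink $X$ so that $\nabla F\ne0$ on $f(X)$. Then $f$ is an \'etale map from $X$ to the hypersurface $F=0$. Expand
\[
F(y+\tau v)=\sum_{j\ge0}F_j(y,v)\tau^j,\qquad
(\nabla F)(y+\tau v)=\sum_{j\ge0}g_j(y,v)\tau^j.
\]
Each $F_j$ is a form of degree $j$ in $v$. Differentiating in $y$, $v$ and $\tau$ gives
\begin{equation}\label{eq:taylor}
dF_j=g_j\cdot dy+g_{j-1}\cdot dv\quad(j\ge1),\qquad g_j\cdot v=(j+1)F_{j+1}\quad(j\ge0).
\end{equation}
From now on $y=f(x)$. Let
\[
W=\{(x,v)\in X\times(\A^n\setminus\{0\}):\ F_1(y,v)=\dots=F_t(y,v)=0\}.
\]
Since $1+\dots+t<n$, (F3) shows that $W(k)$ maps onto $X(k)$, which is dense in $X$. Hence some irreducible component $Z$ of the closure of $W(k)$ dominates $X$. The $k$-points of $Z$ are dense in $Z$.

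\noindent\textbf{Case 1}: \emph{$g_0,\dots,g_{t-1}$ are linearly independent at some $(x,v)\in Z(k)$.}

Consider the following equations in $w$:
\begin{equation}\label{eq:secant}
F(y+i\eps w)=0\qquad(i=1,\dots,t).
\end{equation}
We have $F(y)=0$, and the matrix $(i^j)_{1\le i,j\le t}$ is invertible. So an invertible linear change over $k((\eps))$ turns these equations into
\[
F_j(y,w)+\eps^{t+1-j}R_j(\eps,w)=0\qquad(j=1,\dots,t),
\]
where the $R_j$ are polynomials over $k$. At $\eps=0$, the vector $w=v$ is a solution, and the Jacobian there has the independent rows $g_0,\dots,g_{t-1}$. Hensel's lemma gives a solution $w\in k[[\eps]]^n$ with $w(0)=v$. At this solution, \eqref{eq:secant} has Jacobian of rank $t$ over $k((\eps))$. Each point $y+i\eps w$ lifts to $X$, because $f$ is \'etale.

Let $U$ be the variety of tuples $(x_0,\dots,x_t,u,s_2,\dots,s_t)$ such that $x_i\in X$, $u\ne0$, the scalars $s_0=0,s_1=1,s_2,\dots,s_t$ are distinct, and $f(x_i)=f(x_0)+s_iu$ for all $i$. Forgetting $x_1,\dots,x_t$ gives an \'etale map from $U$ to the locus defined by the $t$ equations $F(f(x_0)+s_iu)=0$. We have just found a $k((\eps))$-point of $U$ at which these equations have independent differentials. By Lemma~\ref{lem:series}, there is also such a $k$-point. There $U$ is smooth of dimension
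\[
(n-1)+n+(t-1)-t=2n-2.
\]
By (F1), the component through this point has dense $k$-points. The map from $U$ to the tuple $(f(x_0),\dots,f(x_t))$ has finite fibres, so (a) holds.

\noindent\textbf{Case 2}: \emph{$g_0,\dots,g_{t-1}$ are linearly dependent at every point of $Z(k)$.}

Then they are dependent over the function field $k(Z)$. As $g_0\ne0$, the following holds over $k(Z)$ for some $j$ with $2\le j\le t$:
\begin{equation}\label{eq:ind}
F_0=F_1=\dots=F_j=0,\qquad g_{j-1}\in\langle g_0,\dots,g_{j-2}\rangle.
\end{equation}
We show that \eqref{eq:ind} for $j$ implies \eqref{eq:ind} for $j+1$. Write $g_{j-1}=\sum_{i=0}^{j-2}a_ig_i$ with $a_i\in k(Z)$. By \eqref{eq:taylor}, we have the following identity of differential forms on $Z$:
\[
0=dF_j-\sum_{i=0}^{j-2}a_i\,dF_{i+1}
=\Bigl(g_j-\sum_{i=0}^{j-2}a_ig_{i+1}\Bigr)\cdot dy.
\]
Since $Z$ dominates $X$ and the characteristic is zero, $dy_1,\dots,dy_n$ span a space of dimension $n-1$ over $k(Z)$. Thus every linear relation between them is a multiple of $g_0\cdot dy=0$. It follows that $g_j\in\langle g_0,\dots,g_{j-1}\rangle$. Taking the scalar product with $v$ and using \eqref{eq:taylor}, we see that $(j+1)F_{j+1}$ is a linear combination of $F_1,\dots,F_j$. So $F_{j+1}=0$, completing the induction.

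Hence every $F_j$ vanishes on $Z$. For $(x,v)\in Z(k)$, the points $y+i\eps v$ with $0\le i\le r$ therefore lie on $F=0$, and they lift to $X$. Lemma~\ref{lem:series} now gives $r+1$ distinct collinear points of $f(X(k))$, so (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Suppose that for each $C=i$ there is a counterexample $K_i$ over $\F_{q_i}$. Replace $K_i$ by its part in a standard affine chart containing at least $|K_i|/(n+1)$ of its points. Then $|K_i|/q_i^{n-2}\to\infty$, so by (F2) the limit $K$ has dimension at least $n-1$. By Lemma~\ref{lem:patch}, there is a patch of dimension $n-1$ with $f(X(k))\subseteq K$.

The set $K$ is $r$-line evasive, so Proposition~\ref{prop:hyp}(a) holds. Let $T_i$ be the set of $(t+1)$-tuples of distinct collinear points of $K_i$. These sets have bounded complexity, and their limit has dimension at least $2n-2$. But $|T_i|\le r^{t+1}q_i^{2n-2}/i$, which contradicts (F2).
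\end{proof}

\section{Caps of codimension two}

By the same limiting argument, Theorem~\ref{thm:caps} follows from the next proposition.

\begin{prop}\label{prop:two}
Let $(X,f)$ be a patch of dimension $d=n-2$ in $\A^n$, where $n\ge7$. Then $f(X(k))$ contains three distinct collinear points.
\end{prop}

We will either find a smaller patch which is a hypersurface or an open piece of an affine space, or show that the variety of three-term progressions in $X$ is normal. Note that a patch of dimension $m\ge1$ in $\A^m$ always contains three collinear points: lift $y$, $y+\eps v$ and $y+2\eps v$, and apply Lemma~\ref{lem:series}.

Define
\[
N=\{(x,\nu)\in X\times(\A^n\setminus\{0\}):\ \nu\cdot df_x=0\},\qquad \gamma(x,\nu)=\nu.
\]
The variety $N$ is smooth and geometrically irreducible of dimension $n$. If $(x,\nu)\in N$, we call $\nu$ a \emph{conormal} at $x$. The function $\nu\cdot f$ then has a critical point at $x$. Its Hessian $Q_\nu$ is a symmetric bilinear form on $T_xX$ depending linearly on $\nu$. The kernel of $d\gamma$ at $(x,\nu)$ is $\ker Q_\nu$.

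The following lemma is a form of the classical description of contact loci; see \cite{Zak}.

\begin{lem}\label{lem:contact}
Let $\Lambda\subseteq N$ be a geometrically irreducible $k$-subvariety, and put $e=\dim\gamma(\Lambda)$. Near a general $k$-point of $\Lambda$, the fibre of $\gamma|_\Lambda$ is, with $f$, a patch of dimension $\dim\Lambda-e$ in an affine $k$-subspace of dimension $n-e$.
\end{lem}

\begin{proof}
On a dense open subset of $\Lambda$, the map $\gamma$ is a smooth morphism to a smooth variety $\Gamma$ of dimension $e$. Take a $k$-point $(x,\nu)$ there. The component $X'$ of the fibre through it is smooth and geometrically irreducible of dimension $\dim\Lambda-e$, and it embeds in $X$.

The form $\nu\cdot df$ vanishes on $\Lambda$, and hence so does $\sum_i d\nu_i\wedge df_i$. Evaluate the latter on a vector $w$ tangent to $X'$ and an arbitrary tangent vector of $\Lambda$. This gives $\mu\cdot df(w)=0$ for all $\mu\in T_\nu\Gamma$. So the linear forms in the $e$-dimensional space $T_\nu\Gamma$ are constant on $f(X')$.
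\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
If $\dim\gamma(N)<n$, then Lemma~\ref{lem:contact} with $\Lambda=N$ gives a patch of positive dimension and codimension zero, and we are done. So assume that $\gamma$ is generically finite. Then $Q_\nu$ is nondegenerate for general $(x,\nu)\in N$.

Let $j(x,\nu)$ be the dimension at $(x,\nu)$ of the fibre of $\gamma$. For $a\ge1$, the set $N_a$ where $j\ge a$ is a proper closed subset of $N$, invariant under scaling $\nu$. Shrink $X$ so that every geometric component of every $N_a$ dominates $X$. Such a component has dimension at least $d+1=n-1$. It therefore has dimension exactly $n-1$, and is a component of $N_1$.

For a geometric component $\Lambda$ of $N_1$, let $j(\Lambda)$ be the generic value of $j$ on $\Lambda$. A positive-dimensional fibre component through a general point of $\Lambda$ lies in $N_1$, and hence in $\Lambda$. Thus
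\[
j(\Lambda)=n-1-\dim\gamma(\Lambda).
\]
Call $\Lambda$ \emph{special} if one of the following holds:
\begin{enumerate}
\item[(I)] $j(\Lambda)\ge d-2$;
\item[(II)] $j(\Lambda)=d-3$, and $f$ maps a general fibre component of $\gamma|_\Lambda$ onto a dense subset of an affine subspace.
\end{enumerate}

\noindent\textbf{Claim 1}: \emph{Every special component is defined over $k$.}

Otherwise $\Lambda$ has a Galois conjugate $\Lambda'\ne\Lambda$ of the same type. At a general point $x\in X(\bar k)$, they give linearly independent conormals $\nu$ and $\nu'$, which span the conormal space. So some linear combination of $Q_\nu$ and $Q_{\nu'}$ is nondegenerate. Let $U\subseteq\ker Q_\nu$ and $U'\subseteq\ker Q_{\nu'}$ be the tangent spaces at $x$ of the two fibres.

In type (I), both forms have rank at most $2$. Every combination then has rank at most $4<d$, a contradiction.

In type (II), every conormal at $x$ is constant on the two affine subspaces. Hence $Q_\nu$ vanishes on $U'\times U'$, and $Q_{\nu'}$ vanishes on $U\times U$. So $U+U'$ is totally isotropic for every combination, and $U\cap U'$ lies in every kernel. Nondegeneracy gives $U\cap U'=0$ and $2(d-3)\le d/2$. This is false for $d\ge5$, and the claim follows.

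If there is a special component, we may now apply Lemma~\ref{lem:contact} to it. In type (I) we have $e\le3$, so we obtain a patch of codimension one in an affine space of dimension $n-e\ge4$. Proposition~\ref{prop:hyp} with $t=2$ gives three collinear points. In type (II), the fibre is a patch of codimension zero in an affine space of dimension $d-3>0$, and we are again done.

Assume from now on that there is no special component. In particular, $j(x,\nu)\le d-3=n-5$ everywhere on $N$. Put
\[
Y=\{(x_1,x_2,x_3)\in X^3:\ f(x_1)+f(x_2)=2f(x_3)\}.
\]
The $n$ defining equations have dependent differentials exactly when $x_1,x_2,x_3$ have a common conormal $\nu$. Let $\Sigma$ be the variety of all such $(x_1,x_2,x_3,\nu)$ with $(x_1,x_2,x_3)\in Y$.

\noindent\textbf{Claim 2}: \emph{$\dim\Sigma\le2n-7$.}

Let $(x_1,x_2,x_3,\nu)$ be the generic point of a component of $\Sigma$ over $\bar k$. Each $x_i$ is algebraic over the other two. If some $j(x_i,\nu)=0$, then $x_i$ is algebraic over $\nu$. The whole point is then algebraic over $(x_l,\nu)$ for any $l\ne i$, so the component has dimension at most $n\le2n-7$.

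Otherwise each $(x_i,\nu)$ lies in $N_1$, and so has transcendence degree at most $n-1$. Each $x_i$ has transcendence degree at most $n-5$ over $\nu$. Hence the component has dimension at most $2n-6$.

Suppose that equality holds. Then $(x_1,\nu)$ is the generic point of a component $\Lambda$ of $N_1$. Moreover, $x_1$ and $x_2$ are independent over $\nu$, each of transcendence degree $n-5$. Let $B_1$ and $B_2$ be the loci of $f(x_1)$ and $f(x_2)$ over the algebraic closure of $\bar k(\nu)$. Since $f(x_1)+f(x_2)=2f(x_3)$,
\[
\dim(B_1+B_2)=\dim B_1=\dim B_2=n-5.
\]
The differential of the sum map shows that the tangent spaces of $B_1$ and $B_2$ at independent general points coincide. So the tangent space of $B_1$ is constant, and $B_1$ is an affine subspace. Thus $\Lambda$ is special of type (II), a contradiction. This proves the claim.

Since $\nu$ can be scaled, the equations of $Y$ have independent differentials outside a set of dimension at most $2n-8$. Every component of $Y$ has dimension at least $3d-n=2n-6$. Hence $Y$ is a local complete intersection of dimension $2n-6$ which is smooth in codimension one. By Serre's criterion it is normal over $\bar k$, so its geometric components are pairwise disjoint.

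Exactly one of these components contains the diagonal $\{(x,x,x)\}$. It is Galois invariant, so by (F1) its $k$-points are dense. The part of $Y$ where $f(x_1)=f(x_2)$ has dimension $n-2<2n-6$. A $k$-point outside this part gives three distinct collinear points of $f(X(k))$.
\end{proof}

\section{Bounds for algebraic Tur\'an constructions}

We think of $\mathcal P$ and $\mathcal L$ as points and lines, so that a $C_6$ is a triangle. We cut out three slices of $\mathcal P$ and study the three maps sending a line to its points in these slices.

\begin{prop}\label{prop:web}
Let $j\ge4$, and let $X$ be a smooth, geometrically irreducible $k$-variety of dimension $2j-1$. Let $\pi_1,\pi_2,\pi_3$ be $k$-morphisms on $X$ whose images have dimension at most $j$. Suppose that $(\pi_a,\pi_b)$ is generically finite whenever $a\ne b$. Then there are $k[[\eps]]$-points $x_1,x_2,x_3$ of $X$, all centred at the same point, such that $x_1\ne x_2$ and
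\begin{equation}\label{eq:triangle}
\pi_3(x_1)=\pi_3(x_2),\qquad \pi_2(x_1)=\pi_2(x_3),\qquad \pi_1(x_2)=\pi_1(x_3).
\end{equation}
\end{prop}

\begin{proof}
Shrink $X$ so that each $\pi_a$ is a smooth morphism to a smooth variety $P_a$, each pair $(\pi_a,\pi_b)$ has injective differential, and all the distributions below have constant rank. The distributions $A_a=\ker d\pi_a$ have rank at least $j-1$ and meet pairwise in zero. Put $D=A_1+A_2+A_3$.

Fix $x\in X(k)$, and work in formal neighbourhoods of $x$ and $\pi_1(x)$. For $a=2,3$, the map $\pi_1$ embeds the fibre of $\pi_a$ through $x$ as a smooth formal subvariety $S_a$ of $P_1$, of dimension at least $j-1$. It suffices to find a nonconstant $k[[\eps]]$-point of $S_2\cap S_3$. Indeed, we then take $x_1=x$, and let $x_2$ and $x_3$ be its lifts to the fibres of $\pi_3$ and $\pi_2$ respectively.

If $D=TX$, then $S_2$ and $S_3$ are transverse. Their intersection is smooth of dimension at least $j-2>0$, and we are done.

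Otherwise $D$ has rank $2j-2$, each $A_a$ has rank $j-1$, and $D=A_a\oplus A_b$ for all $a\ne b$. Write $D=\ker\alpha$ for a $1$-form $\alpha$, and let $\omega$ be the restriction of $d\alpha$ to $D$. Each $A_a$ is closed under Lie brackets, so it is isotropic for $\omega$. Let $E\subseteq D$ be the kernel of $\omega$.

\noindent\textbf{Case 1}: \emph{$E\ne0$.}

By isotropy, $E=(E\cap A_a)\oplus(E\cap A_b)$ for all $a\ne b$. So the three distributions $E\cap A_a$ have the same rank $m\ge1$. A section $\xi$ of $D$ lies in $E$ exactly when $[\xi,D]\subseteq D$. By the Jacobi identity, $E$ is therefore closed under brackets. The formal Frobenius theorem gives a smooth formal leaf $X'$ of $E$ through $x$, of dimension $2m$.

Each $\pi_a$ has constant rank $m$ on $X'$. Thus $\pi_1(X')$ is smooth of dimension $m$, and the fibres of $\pi_2|_{X'}$ and $\pi_3|_{X'}$ through $x$ both map isomorphically onto it. Hence $\pi_1(X')\subseteq S_2\cap S_3$, and we are done.

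\noindent\textbf{Case 2}: \emph{$E=0$.}

As $\alpha$ vanishes on $A_1$, we may choose formal coordinates $(y_1,\dots,y_{j-1},z)$ on $P_1$ centred at $\pi_1(x)$, and rescale $\alpha$, so that
\[
\alpha=dz-\sum_ip_i\,dy_i,
\]
where the $p_i$ are functions on $X$ vanishing at $x$. Since $\omega=\sum dy_i\wedge dp_i$ is nondegenerate, the $dy_i$ and $dp_i$ are coordinates on $D_x$.

For $a=2,3$, the hypersurface $S_a$ is a graph $z=\phi_a(y)$, where $\phi_a$ has no terms of degree below two. The form $\alpha$ vanishes on the fibre of $\pi_a$, so $p=\nabla\phi_a(y)$ there. Hence, at $x$, the space $A_a$ is the graph of the Hessian $H_a$ of $\phi_a$. As $A_2\cap A_3=0$, the matrix $H_2-H_3$ is invertible.

The quadratic part of $\phi_2-\phi_3$ is thus a nondegenerate form in $j-1\ge3$ variables. By (F3) it has a nonzero zero $v$, which is nonsingular. Hensel's lemma gives $w\in k[[\eps]]^{j-1}$ with $w(0)=v$ and $\eps^{-2}(\phi_2-\phi_3)(\eps w)=0$. Then $(\eps w,\phi_2(\eps w))$ is the required point of $S_2\cap S_3$.
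\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
We first choose the slices. On each line fix $s=\lfloor q/(2M)\rfloor$ points, and let $h$ be a uniformly random linear form on $\F_q^M$. The expected number of pairs of these points with equal values of $h$ is at most $s/4$. So, for some $h$, at least half of the lines take at least $s/2\ge q/(5M)$ values of $h$.

Call a value \emph{light} if it is taken by at most $10M^2q^j$ points of $\mathcal P$. At most $q/(10M)$ values are not light. By averaging, there are three distinct light values $c_1,c_2,c_3$ for which the set
\[
K=\{\ell\in\mathcal L:\ \ell\text{ has neighbours }p_1,p_2,p_3\text{ with }h(p_a)=c_a\}
\]
has size $\Omega_M(|\mathcal L|)$. This set has bounded complexity, with $p_1,p_2,p_3$ among the auxiliary variables.

Suppose that the theorem fails. Take a sequence of graphs along which both the characteristic and $|\mathcal L|/q^{2j-2}$ tend to infinity. The limit graph is $\{C_4,C_6\}$-free, and the limit of the sets $K$ has dimension at least $2j-1$. Lemma~\ref{lem:patch} gives a patch $(X,f)$ of dimension $2j-1$. The auxiliary variables give morphisms $\pi_a$ on $X$ such that, for $x\in X(k)$, the point $\pi_a(x)$ lies on the line $f(x)$ and in the $a$-th slice.

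By lightness and (F2), the image of each $\pi_a$ has dimension at most $j$. Two points lie on at most one line and $f$ has finite fibres. So each fibre of $(\pi_a,\pi_b)$ has only finitely many $k$-points. The fibre through a general $k$-point is smooth there, so by (F1) it has dimension zero there. Thus $(\pi_a,\pi_b)$ is generically finite, and Proposition~\ref{prop:web} applies.

Since $df$ is injective, the resulting points satisfy $f(x_1)\ne f(x_2)$. By Lemma~\ref{lem:series}, this inequation and \eqref{eq:triangle} have a common solution in $X(k)^3$. The three points in \eqref{eq:triangle} lie in different slices, so they are distinct. If the three lines $f(x_i)$ are distinct, we have a $C_6$. If two of them coincide, that line shares two points with the third, and we have a $C_4$. Both are contradictions.
\end{proof}

\section{Concluding Remarks}

The following example shows how strong a single character condition can be. Let $q$ be odd, and view $\PG(5,q)$ as the space of conics in $\PG(2,q)$. Let $K$ consist of the pairs of conjugate lines. It has about $q^4/2$ points, half of the cubic hypersurface of singular conics. Yet three points of $K$ are collinear only if they have the same vertex.

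To see this, suppose that $Q_1+Q_2+Q_3=0$. If two of the vertices coincide, then all three do. If the vertices $v_1,v_2,v_3$ are distinct, they are pairwise orthogonal for all three forms. They are not collinear, since otherwise $Q_1(v_2)=0$, whereas $v_1$ is the only rational zero of $Q_1$. In the basis $v_1,v_2,v_3$ we therefore have
\[
Q_1=ay^2-bz^2,\qquad Q_2=bz^2-cx^2,\qquad Q_3=cx^2-ay^2.
\]
But $ab$, $bc$ and $ca$ cannot all be nonsquares. As Proposition~\ref{prop:hyp} predicts, $K$ pays for this with very rich lines, which lie in the planes of conics with a fixed vertex.

The collinear points found in Sections 3 and 4 can be taken in arithmetic progression. For prime $q$, Behrend's construction \cite{Behrend} gives progression-free subsets of $\F_q^n$ of size $q^{n-o(1)}$. So an extension of our bounds to arbitrary sets would have to use many ratios of collinear points at once.

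Within bounded complexity, we do not know whether \eqref{eq:FT} is optimal for every $n$. The first cases not covered are $n=10$ for caps and $n=t^2+t+1$ for $t\ge3$. In higher codimension some of the contact equations can be dependent while others are not, and then neither case of Proposition~\ref{prop:hyp} applies. It would also be interesting to prove an analogue of Theorem~\ref{thm:graphs} for lines of size $q^a$ with $a\ge2$.

\begin{thebibliography}{99}

\bibitem{Behrend} F.~A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. U.S.A.} 32 (1946), 331--332.

\bibitem{BE} J.~Bierbrauer and Y.~Edel, Large caps in projective Galois spaces, in \emph{Current Research Topics in Galois Geometry}, 2011.

\bibitem{BBK} P.~Blagojevi\'c, B.~Bukh and R.~Karasev, Tur\'an numbers for $K_{s,t}$-free graphs: topological obstructions and algebraic constructions, \emph{Israel J. Math.} 197 (2013), 199--214.

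\bibitem{DS} D.~de Caen and L.~A. Sz\'ekely, The maximum size of 4- and 6-cycle free bipartite graphs on $m,n$ vertices, in \emph{Sets, Graphs and Numbers}, Colloq. Math. Soc. J\'anos Bolyai 60, 1992, 135--142.

\bibitem{CDM} Z.~Chatzidakis, L.~van den Dries and A.~Macintyre, Definable sets over finite fields, \emph{J. Reine Angew. Math.} 427 (1992), 107--135.

\bibitem{FT} J.~F\"uhrer and V.~Taranchuk, Large line-free sets and their applications, arXiv:2403.18611.

\bibitem{IV} F.~Ihringer and J.~Verstra\"ete, Large $(k;r,s;n,q)$-sets in projective spaces, arXiv:2211.04329.

\bibitem{Landsberg} J.~M. Landsberg, Lines on projective varieties, \emph{J. Reine Angew. Math.} 562 (2003), 1--3; arXiv:math/0111039.

\bibitem{LangWeil} S.~Lang and A.~Weil, Number of points of varieties in finite fields, \emph{Amer. J. Math.} 76 (1954), 819--827.

\bibitem{LUW} F.~Lazebnik, V.~A. Ustimenko and A.~J. Woldar, New constructions of bipartite graphs on $m,n$ vertices with many edges and without small cycles, \emph{J. Combin. Theory Ser. B} 61 (1994), 111--117.

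\bibitem{LNZ} J.~Lim, J.~Nie and J.~Zeng, Evasive sets, twisted varieties, and container-clique trees, arXiv:2507.07594.

\bibitem{LW} Y.~Lin and J.~Wolf, On subsets of $\F_q^n$ containing no $k$-term progressions, \emph{European J. Combin.} 31 (2010), 1398--1403.

\bibitem{PT} S.~E. Payne and J.~A. Thas, \emph{Finite Generalized Quadrangles}, 2nd ed., European Mathematical Society, 2009.

\bibitem{ST} B.~Sudakov and I.~Tomon, Evasive sets, covering by subspaces, and point-hyperplane incidences, arXiv:2207.13077.

\bibitem{Tao} T.~Tao, Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets, \emph{Contrib. Discrete Math.} 10 (2015), 22--98; arXiv:1211.2894.

\bibitem{Zak} F.~L. Zak, \emph{Tangents and Secants of Algebraic Varieties}, American Mathematical Society, 1993.

\end{thebibliography}

\end{document}
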